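\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\Z}{\mathbb{Z}_3}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{G}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the degree bound\\ for flow-critical canvases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lovász, Thomassen, Wu and Zhang gave a cut condition under which an orientation prescribed at a vertex $z$ of small degree extends to a nowhere-zero $3$-flow. Árnadóttir, Dvořák, Lidický, Moore, Smith-Roberge and Šámal showed that $z$ may have any degree, provided that some other vertex cannot be separated from $z$ by deleting at most $\deg(z)-2$ edges. We give a short, self-contained proof of their theorem. The idea is to include the case of equality, which they settle afterwards by means of two generation theorems, in the induction hypothesis. Their description of that case and their density bound for flow-critical graphs follow in a few lines. So does the theorem of Lovász et al., which we do not assume.
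\end{abstract}

\tableofcontents

\section{Introduction}
We review earlier work in Subsection~\ref{subsec:background}, state the theorems and the idea of the proof in Subsection~\ref{subsec:results}, and describe the remaining sections in Subsection~\ref{subsec:outline}.

\subsection{Background and context}\label{subsec:background}
Our graphs are finite and may have parallel edges, but no loops. Given an orientation, write $\partial(v)$ for the outdegree of $v$ minus its indegree. By a \emph{nowhere-zero $3$-flow} we mean an orientation with $\partial(v)\equiv 0\pmod 3$ at every vertex. Tutte's $3$-flow conjecture asserts that $4$-edge-connectivity guarantees such an orientation. Thomassen~\cite{thomassen} proved that $8$-edge-connectivity does, and Lovász et al.~\cite{ltwz} lowered this to $6$. Both proofs go through a stronger statement, in which the edges at one vertex $z$ of small degree are directed in advance.

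Árnadóttir et al.~\cite{adlmss} found a version of this statement in which $\deg(z)$ is unbounded, and their theorem is our subject. They applied it to \emph{flow-critical} graphs: those that have no nowhere-zero $3$-flow, but acquire one under every identification of vertices.

\begin{theorem}[Árnadóttir et al.~\cite{adlmss}]\label{thm:density}
A flow-critical graph with $n$ vertices, at most one of which has degree greater than six, has at most $3n-5$ edges.
\end{theorem}

This application has since been superseded. Using a simultaneous approximation lemma, Jafari~\cite{jafari} proved the bound $3n-7$ for $n\ge5$ with no assumption on degrees, and showed that three edge-disjoint spanning trees suffice to realize any values of $\partial$ modulo $3$ that sum to zero. The extension theorem also applies to much sparser graphs, in which nearly all degrees are four or five, and we know of no proof of it besides the original one.

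\subsection{Results}\label{subsec:results}
We use the terminology of~\cite{adlmss}. For disjoint vertex sets $A$ and $B$ of a graph $G$, let $e(A,B)$ count the edges between them, and let $\deg(A)=e(A,V(G)\setminus A)$. We identify a vertex $v$ with the set $\{v\}$ in such notation, and extend functions on vertices to sets by summation.

\begin{definition}
A \emph{$\Z$-bordered graph} $\g=(G,\beta)$ consists of a graph $G$ and a \emph{boundary} $\beta:V(G)\to\Z$ with $\beta(V(G))=0$. An orientation \emph{satisfies} $v$ if $\partial(v)\equiv\beta(v)\pmod 3$, and it is a \emph{flow} if it satisfies all vertices. A \emph{canvas} $(\g,z)$ is a $\Z$-bordered graph with a distinguished vertex $z$, its \emph{tip}. A \emph{tip preflow} is an orientation $\psi$ of the edges at $z$ that satisfies $z$. It \emph{extends} if some flow agrees with it.
\end{definition}

In~\cite{adlmss}, the boundary must sum to zero on each component. Dropping this requirement only makes the theorems below more general.

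\begin{definition}
For a vertex set $A$, let $|\tau(A)|$ be the least absolute value of an integer congruent to $\deg(A)$ modulo $2$ and to $\beta(A)$ modulo $3$. Call $A$ \emph{tame} if $\deg(A)\ge4+|\tau(A)|$. A canvas is \emph{tame} if each vertex other than the tip is tame.
\end{definition}

The two extension theorems read as follows.

\begin{theorem}[Lovász et al.~\cite{ltwz}]\label{thm:ltwz}
Suppose that all non-empty sets $A\subsetneq V(\g)\setminus\{z\}$ of a canvas $(\g,z)$ are tame. If $\deg(z)\le4+|\tau(z)|$, then all tip preflows extend.
\end{theorem}

\begin{theorem}[Árnadóttir et al.~\cite{adlmss}]\label{thm:extend}
Suppose that all non-empty sets $A\subsetneq V(\g)\setminus\{z\}$ of a canvas $(\g,z)$ are tame, and let $x\ne z$ be a vertex. If $\deg(X)\ge\deg(z)-1$ whenever $x\in X\subseteq V(\g)\setminus\{z\}$, then all tip preflows extend.
\end{theorem}

Theorem~\ref{thm:extend} has sharper forms, which concern minimal obstructions.

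\begin{definition}
For a partition $\PP$ of $V(\g)$, the \emph{contraction} $\g/\PP$ arises by merging each part into one vertex, adding up its boundaries, and discarding loops. It is \emph{proper} if some part is not a singleton. We write $\g/A$ when only the set $A$ is merged. A contraction of a canvas $(\g,z)$ is \emph{tip-respecting} if $\{z\}\in\PP$.

The canvas is \emph{$\psi$-critical} if the tip preflow $\psi$ extends in every proper tip-respecting contraction, but not in $\g$. It is \emph{flow-critical} if for each proper tip-respecting contraction, some tip preflow extends there but not in $\g$. Thus $\psi$-critical canvases are flow-critical.
\end{definition}

\begin{theorem}[Árnadóttir et al.~\cite{adlmss}]\label{thm:degree}
Let $(\g,z)$ be a flow-critical tame canvas with at least three vertices, and let $x\neq z$ be a vertex.
\begin{itemize}
\item[(a)] We have $\deg(x)\le\deg(z)-2$.
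\item[(b)] If equality holds, then all vertices other than $x$ and $z$ have degree four.
\end{itemize}
\end{theorem}

\begin{definition}
An \emph{easel} $(\g,z,x,\psi)$ is a canvas together with a vertex $x\ne z$ and a tip preflow $\psi$. It is \emph{tame} if all vertices other than $x$ and $z$ are tame, and \emph{critical} if the canvas is $\psi$-critical. It is \emph{tall} if either $\deg(z)\le\deg(x)+1$, or $\deg(z)=\deg(x)+2$ and, among the arcs of $\psi$ that avoid $x$, one enters $z$ and one leaves $z$.
\end{definition}

\begin{theorem}[Árnadóttir et al.~\cite{adlmss}]\label{thm:tall}
No tame critical easel is tall.
\end{theorem}

In~\cite{adlmss}, Theorem~\ref{thm:tall} is proved first, using Theorem~\ref{thm:ltwz}, and it gives Theorems~\ref{thm:extend} and~\ref{thm:degree}(a). Theorem~\ref{thm:degree}(b) comes much later, after two generation theorems and an analysis of small graphs. We obtain all of the theorems above from one statement.

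\begin{theorem}\label{thm:main}
Every tame critical easel $(\g,z,x,\psi)$ satisfies $\deg(z)\ge\deg(x)+2$. The inequality is strict if some vertex other than $x$ and $z$ has degree at least five.
\end{theorem}

As a statement, this is little more than the two parts of Theorem~\ref{thm:degree} taken together. Our contribution is that they are much easier to prove together than one after the other. The local operations we use (contracting one side of a cut, splitting off, and deleting directed edges) are those of Thomassen~\cite{thomassen} and Lovász et al.~\cite{ltwz}, and the device of passing to a critical contraction after each operation is from~\cite{adlmss}.

The saving arises as follows. The proofs in~\cite{ltwz,adlmss} end by replacing an arc at $z$ with two arcs in the opposite direction. This increases $\deg(z)$, and so the induction in~\cite{adlmss} needs a special ordering of canvases and must carry the two opposite arcs from the definition of tallness through every reduction. That is the source of the case analyses there, both for cuts around $x$ and for vertices of degree four.

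Theorem~\ref{thm:main} does not mention directions, so a vertex of degree four can be split off in any way consistent with $\psi$. Once such vertices are gone, the strict inequality, applied inductively inside a cut, shows that non-trivial cuts around $x$ have size at least $\deg(x)+3$ and the other non-trivial cuts have size at least $8$. This leaves enough room to delete a whole vertex of degree five. Every reduction therefore removes a vertex or an edge, and ordinary induction suffices.

\subsection{Outline of paper}\label{subsec:outline}
Section~\ref{sec:prelim} collects basic facts and shows how Theorem~\ref{thm:main} for small easels controls cuts in larger ones. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. The extension and degree theorems are deduced in Section~\ref{sec:consequences}, and the density bound in Section~\ref{sec:density}.

\section{Preliminaries}\label{sec:prelim}

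\subsection{Preliminaries on critical canvases}
The facts in this subsection are standard; compare~\cite[Section~2]{adlmss}. Since both $\partial$ and $\beta$ sum to zero, an orientation satisfying all vertices but one is a flow. In particular, a tip preflow on a canvas with two vertices is a flow. Choosing a contraction with the fewest vertices in which $\psi$ does not extend gives the following.

\begin{observation}\label{obs:contract}
If a tip preflow $\psi$ does not extend in $(\g,z)$, then some tip-respecting contraction $(\g/\PP,z)$ is $\psi$-critical. Any such $\PP$ has at least two parts other than $\{z\}$.
\end{observation}

Let $\partial_\psi$ denote $\partial$ computed from the arcs of $\psi$ alone, and call $\gamma(v)=\beta(v)-\partial_\psi(v)\in\Z$ the \emph{demand} of a vertex $v\neq z$. Extending $\psi$ means orienting $G-z$ so that $\partial\equiv\gamma\pmod 3$, and demands add up under contraction.

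\begin{observation}\label{obs:demand}
Whether $\psi$ extends, and whether the canvas is $\psi$-critical, depend only on $G-z$ and the demands. Hence neither is affected if we add or reverse arcs at $z$ and change $\beta$ by the same amount as $\partial_\psi$.
\end{observation}

Note also that two or more edges at a vertex $v$ can be directed so as to contribute any given residue modulo $3$ to $\partial(v)$.

\begin{lemma}\label{lem:simple}
If $((G,\beta),z)$ is $\psi$-critical, then $G-z$ is simple. If moreover $|V(G)|\ge4$, then $G-z$ has minimum degree at least two.
\end{lemma}
\begin{proof}
Let $\g=(G,\beta)$, and let $u$ and $v$ be distinct vertices of $G-z$. A flow extending $\psi$ in $\g/\{u,v\}$ directs all edges of $G$ except those between $u$ and $v$, and satisfies all vertices other than $u$ and $v$. As $\psi$ does not extend in $\g$, the remaining edges cannot be directed so as to satisfy $v$. Hence $e(u,v)\le1$.

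If $|V(G)|\ge4$ and $v$ had no neighbour outside $\{u,z\}$, we could satisfy $v$ by copying the directions from a flow extending $\psi$ in $\g/(V(G)\setminus\{v,z\})$. So $v$ has such a neighbour for every choice of $u$, which gives the second claim.
\end{proof}

\subsection{Preliminaries on tame sets}
By definition, a set $A$ is tame exactly when
\[
\deg(A)\ge6,\quad\text{or}\quad \deg(A)=5\text{ and }\beta(A)\ne0,\quad\text{or}\quad\deg(A)=4\text{ and }\beta(A)=0.
\]
To \emph{remove an arc}, delete it, subtract $1$ from the boundary of its tail, and add $1$ to the boundary of its head. A flow in the result becomes a flow in the original when the arc is put back. A direction of an edge $uv$ is \emph{safe for $u$} if $u$ is tame after the resulting arc is removed.

\begin{observation}\label{obs:safe}
If $u$ is tame and $\deg(u)\ge5$, then each edge at $u$ has a direction that is safe for $u$.
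\end{observation}
\begin{proof}
The new boundary of $u$ can be either of the two values other than $\beta(u)$. Choose zero if $\deg(u)=5$, and a non-zero value otherwise.
\end{proof}

The next lemma will be used inside the induction, and again once Theorem~\ref{thm:main} is known. In~\cite{adlmss}, the inequality in (b) is derived from Theorem~\ref{thm:ltwz}.

\begin{lemma}\label{lem:cut}
Let $(\g,z)$ be a flow-critical canvas, and let $A\subseteq V(\g)\setminus\{z\}$ with $|A|\ge2$. Assume that Theorem~\ref{thm:main} holds for easels with at most $|A|+1$ vertices.
\begin{itemize}
\item[(a)] If $y\in A$ and all vertices of $A\setminus\{y\}$ are tame, then $\deg(A)\ge\deg(y)+2$. The inequality is strict if one of these vertices has degree at least five.
\item[(b)] If all vertices of $A$ are tame, then $\deg(A)\ge6+|\tau(A)|$.
\end{itemize}
\end{lemma}
\begin{proof}
We prove both parts by induction on $|A|$.

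(a) Some tip preflow extends to a flow $\varphi$ in $\g/A$, but does not extend in $\g$. Merge $V(\g)\setminus A$ into a new tip, of degree $\deg(A)$. Then $\varphi$ induces a preflow at this tip. It does not extend, since an extension would complete $\varphi$ to a flow in $\g$. By Observation~\ref{obs:contract}, we obtain a critical contraction by dividing $A$ into at least two parts. Let $Y$ be the part containing $y$.

By (b) for smaller sets, every other part is a single tame vertex or has degree at least six, and so is tame. Theorem~\ref{thm:main}, with $Y$ in the role of $x$, and (a) for $Y$ (if $|Y|\ge2$) now give
\[
\deg(A)\ge\deg(Y)+2\ge\deg(y)+2.
\]
If equality holds throughout, then $Y=\{y\}$ and every other part has degree four, and hence is a single vertex of degree four.

(b) If two vertices of $A$ have degree at least five, then $\deg(A)\ge8$ by (a). This suffices, since $|\tau(A)|$ is at most $3$ and has the parity of $\deg(A)$. Otherwise, choose $y\in A$ so that the other vertices of $A$ have degree four, and thus boundary zero. Then $|\tau(A)|=|\tau(y)|$, and (a) gives $\deg(A)\ge\deg(y)+2\ge6+|\tau(A)|$.
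\end{proof}

\section{Degrees in tame critical easels: Proving Theorem~\ref{thm:main}}\label{sec:main}

Compare easels by $|V(G)|$ first and by $|E(G-z)|$ second. Throughout this section, $(\g,z,x,\psi)$ is an arbitrary smallest counterexample to Theorem~\ref{thm:main}. We write $\g=(G,\beta)$, $V=V(G)$ and $W=V\setminus\{x,z\}$. Then $W\ne\emptyset$ and
\begin{equation}\label{eq:counter}
\deg(z)\le\deg(x)+2.
\end{equation}
By minimality, Lemma~\ref{lem:cut} applies to every $A\subsetneq V\setminus\{z\}$ with $|A|\ge2$.

Step 1 records what induction says about a smaller easel whose cuts have lost at most two edges. Steps 2, 3 and 4 apply this after splitting off a vertex, removing an arc, and deleting a vertex, respectively.

\subsection{Step 1: Reductions}

\begin{definition}
A \emph{reduction} is a smaller easel $(\g',z,x,\psi')$ with vertex set $V\setminus D$, for some $D\subseteq W$, that has the following properties. Here $\deg'$ denotes degree in $\g'$.
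\begin{itemize}
\item[(R1)] The preflow $\psi'$ does not extend.
\item[(R2)] We have $\deg'(x)=\deg(x)$, and $\deg'(P)\ge\min\{\deg(P),\deg(P\cup D)\}-2$ for all $P\subseteq V(\g')\setminus\{z\}$.
\item[(R3)] Every non-empty subset of $W\setminus D$ is tame in $\g'$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:reduction}
Every reduction satisfies $\deg'(z)\ge\deg(x)+2$. The inequality is strict if some $w\in W\setminus D$ has degree at least five in both $\g$ and $\g'$.
\end{lemma}
\begin{proof}
Take a $\psi'$-critical contraction $\g'/\PP$ as in Observation~\ref{obs:contract}, and let $X$ be the part containing $x$. Consider a part $P$ with $|P|\ge2$ and a vertex $y\in P$, where $y=x$ if $P=X$. Both $P$ and $P\cup D$ are proper subsets of $V\setminus\{z\}$, so (R2) and Lemma~\ref{lem:cut}(a) give
\begin{equation}\label{eq:part}
\deg'(P)\ge\deg(y),\quad\text{strictly if }w\in P\setminus\{y\}.
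\end{equation}
By (R3) and minimality, Theorem~\ref{thm:main} applies to $\g'/\PP$ with $X$ in the role of $x$. Therefore
\[
\deg'(z)\ge\deg'(X)+2\ge\deg(x)+2.
\]
If $w\in X$, then the second inequality is strict by~\eqref{eq:part}. If $w$ lies in another part, then that part has degree at least five in $\g'$, either because it is $\{w\}$ or by~\eqref{eq:part} with $y=w$. In this case the first inequality is strict.
\end{proof}

\subsection{Step 2: There are no vertices of degree four in $W$}

Since $G-z$ is simple, each $w\in W$ has $e(w,z)\ge\deg(w)-|W|$ and $e(w,x)\le1$. Thus
\begin{equation}\label{eq:count}
\deg(z)-\deg(x)=\sum_{w\in W}\bigl(e(w,z)-e(w,x)\bigr)\ge\sum_{w\in W}\bigl(\deg(w)-|W|-1\bigr).
\end{equation}
If $W=\{w\}$, then the right side is $\deg(w)-2$ and Theorem~\ref{thm:main} holds. Hence $|W|\ge2$.

\begin{lemma}\label{lem:no4}
Every vertex of $W$ has degree at least five.
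\end{lemma}
\begin{proof}
Otherwise, some $v\in W$ has degree four and boundary zero. In a flow extending $\psi$ in the proper contraction $\g/(V\setminus\{v,z\})$, two edges enter $v$ and two leave it. Match the entering edges with the leaving ones, and split off both pairs. That is, delete $v$ and replace each pair $uv,vu'$ by an edge $uu'$, which inherits its direction from $\psi$ if it is incident with $z$. By Lemma~\ref{lem:simple}, $u=u'$ happens only for two opposite arcs at $z$, and such a pair is just deleted.

We claim that the result is a reduction with $D=\{v\}$. A flow extending the new preflow would yield one extending $\psi$, by routing the new edges through $v$. This gives (R1). Vertices other than $z$ keep their degrees and boundaries. For $P\subseteq V\setminus\{v,z\}$, put $Q=P\cup\{v\}$ if $e(v,P)=4$, and $Q=P$ otherwise. Then
\[
\deg'(P)\in\{\deg(Q),\deg(Q)-2\}\quad\text{and}\quad\beta(P)=\beta(Q).
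\]
This gives (R2). It also gives (R3), by Lemma~\ref{lem:cut}(b) applied to $Q$ when $P\subseteq W$ and $|P|\ge2$.

Lemma~\ref{lem:reduction} now yields $\deg(z)\ge\deg'(z)\ge\deg(x)+2$, and the last inequality is strict if $W$ has a vertex of degree at least five. So our easel is not a counterexample.
\end{proof}

If $|W|=2$, then the right side of~\eqref{eq:count} is now at least $4$, contrary to~\eqref{eq:counter}. Hence $|W|\ge3$. Moreover, Lemmas~\ref{lem:no4} and~\ref{lem:cut}(a) show that
\begin{equation}\label{eq:eight}
\deg(A)\ge8\quad\text{for all }A\subseteq W\text{ with }|A|\ge2.
\end{equation}

\subsection{Step 3: The neighbours of the tip}

\begin{lemma}\label{lem:neighbour}
If $v\in W$ is adjacent to $z$, then $\deg(v)=5$ and $e(v,z)=1$. Moreover, if an edge $uv$ with $u\in W$ is directed safely for $u$, then its contribution to $\partial(v)$ is congruent modulo $3$ to the demand $\gamma(v)$.
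\end{lemma}
\begin{proof}
By Lemma~\ref{lem:simple}, $v$ has a neighbour in $W$. Let $u$ be any such neighbour, and give $uv$ any direction that is safe for $u$; one exists by Observation~\ref{obs:safe}. Let $s\in\{1,-1\}$ be its contribution to $\partial(v)$. Remove this arc, and then redirect the edges between $v$ and $z$ arbitrarily, adjusting the boundary as in Observation~\ref{obs:demand}. The resulting preflow $\psi'$ does not extend, and $v$ now has degree $\deg(v)-1$ and boundary
\[
\beta'(v)=\gamma(v)-s+\partial_{\psi'}(v).
\]

Suppose that some choice of $\psi'$ makes $v$ tame. Then all vertices of $W$ are tame, and larger subsets of $W$ have degree at least $7$ by~\eqref{eq:eight}. Only one edge was deleted, and it avoids $x$ and $z$, so we have a reduction with $D=\emptyset$. Lemma~\ref{lem:reduction}, with any $w\in W\setminus\{u,v\}$, gives $\deg(z)>\deg(x)+2$. This contradicts~\eqref{eq:counter}.

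So no choice makes $v$ tame. We can make $\beta'(v)$ non-zero, and hence $\deg(v)-1=4$. It follows that we cannot make $\beta'(v)$ zero. Therefore $e(v,z)=1$ and both values $\gamma(v)-s\pm1$ are non-zero, which means that $s\equiv\gamma(v)\pmod 3$.
\end{proof}

\subsection{Step 4: There is no smallest counterexample}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\deg(z)\le\deg(x)$, add two opposite arcs between $z$ and a vertex of $W$. By Observation~\ref{obs:demand} and Lemma~\ref{lem:no4}, the result is again a smallest counterexample. Repeating this, we may assume that $\deg(z)>\deg(x)$.

By the equality in~\eqref{eq:count}, some $v\in W$ has $e(v,z)>e(v,x)$. Lemmas~\ref{lem:neighbour} and~\ref{lem:simple} show that $v$ has one edge to $z$, none to $x$, and four more, which go to distinct vertices $u_1,\dots,u_4\in W$. Direct each $u_iv$ safely for $u_i$. By Lemma~\ref{lem:neighbour}, these four arcs contribute $4\gamma(v)\equiv\gamma(v)\pmod 3$ to $\partial(v)$. Together with the arc of $\psi$ at $v$, they therefore satisfy $v$. Remove all five arcs and delete $v$, whose boundary is now zero.

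We claim that this is a reduction with $D=\{v\}$. Property (R1) holds because the five arcs can be put back. The degree of $x$ is unchanged, and for $P\subseteq V\setminus\{v,z\}$ and $j=e(v,P)$ we have
\[
\deg'(P)=\deg(P)-j=\deg(P\cup\{v\})-(5-j).
\]
One of $j$ and $5-j$ is at most two, so (R2) holds. Single vertices of $W\setminus\{v\}$ remain tame by the choice of directions, and larger subsets have degree at least $6$ by (R2) and~\eqref{eq:eight}. So (R3) holds as well.

Lemma~\ref{lem:reduction} gives $\deg(z)-1=\deg'(z)\ge\deg(x)+2$, contradicting~\eqref{eq:counter}.
\end{proof}

\section{Extending preflows: Proving Theorems~\ref{thm:ltwz}, \ref{thm:extend}, \ref{thm:degree} and~\ref{thm:tall}}\label{sec:consequences}

With Theorem~\ref{thm:main} proved, Lemma~\ref{lem:cut} applies to sets of every size.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Apply Lemma~\ref{lem:cut}(a) with $A=V(\g)\setminus\{z\}$ and $y=x$.
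\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ltwz} and~\ref{thm:extend}]
Suppose that $\psi$ does not extend, and take a $\psi$-critical contraction as in Observation~\ref{obs:contract}. Its parts other than $\{z\}$ are proper subsets of $V(\g)\setminus\{z\}$, so it is tame. Lemma~\ref{lem:cut}(b), applied to the set of all its vertices other than $z$, gives $\deg(z)\ge6+|\tau(z)|$. This proves Theorem~\ref{thm:ltwz}. By Theorem~\ref{thm:main}, the part $X$ containing $x$ has $\deg(X)\le\deg(z)-2$. This proves Theorem~\ref{thm:extend}.
\end{proof}

The directions in the definition of tallness matter only when all vertices other than $x$ and $z$ have degree four. Then we are prescribing exact outdegrees, and the classical path-reversal argument for Hakimi's orientation theorem~\cite{hakimi} applies.

\begin{proof}[Proof of Theorem~\ref{thm:tall}]
Suppose that $((G,\beta),z,x,\psi)$ is tall, tame and critical, and let $W=V(G)\setminus\{x,z\}$. By Theorem~\ref{thm:main}, $\deg(z)=\deg(x)+2$, and all vertices of $W$ have degree four and hence boundary zero. Among the orientations of $G$ that agree with $\psi$, choose one minimizing $\sum_{w\in W}|\partial(w)|$. Each term is even, and the sum is positive because $\psi$ does not extend. Reversing all arcs and negating $\beta$ if necessary, we may assume that $\partial(v)\le-2$ for some $v\in W$.

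Let $S$ consist of the vertices, $v$ included, from which $v$ can be reached by a directed path in $G-z$. Reversing such a path would decrease the sum if it started at $x$, or at a vertex $w\in W$ with $\partial(w)>0$. Hence $S\subseteq W$ and $\partial(S)\le-2$. The set $X=V(G)\setminus(S\cup\{z\})$ contains $x$, and all edges between $S$ and $X$ leave $S$. Suppose that $p$ arcs go from $z$ to $S$ and $q$ arcs go from $S$ to $z$. Then $\partial(S)=e(S,X)+q-p$, and so
\[
\deg(z)-\deg(X)=p+q-e(S,X)=2q-\partial(S)\ge2q+2.
\]
Thus $\deg(X)\le\deg(x)-2q$. Lemma~\ref{lem:cut}(a) forces $X=\{x\}$, and then $q=0$ and $S=W$. So every arc of $\psi$ that avoids $x$ leaves $z$, and the easel is not tall.
\end{proof}

\section{The density bound: Proving Theorem~\ref{thm:density}}\label{sec:density}

We use a simplified form of the construction in~\cite[Section~7]{adlmss}.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
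Let $H$ be the given graph, let $m=|E(H)|$, and let $x$ be a vertex of maximum degree. Note that $n\ge2$. Add a tip $z$ and, for each $v\in V(H)\setminus\{x\}$, add $6-\deg_H(v)$ arcs from $z$ to $v$. Let $\psi$ consist of these arcs, and let $\beta$ be $\partial_\psi$ modulo $3$. All demands are zero, so the resulting easel is critical because $H$ is flow-critical. All vertices other than $x$ and $z$ have degree six, so it is also tame, and Theorem~\ref{thm:main} gives
\[
\deg(x)+3\le\deg(z)=6(n-1)-\bigl(2m-\deg(x)\bigr).
\]
Hence $2m\le6n-9$, and so $m\le3n-5$.
\end{proof}

\section{Conclusion}
One induction with three reductions yields the extension theorem of~\cite{adlmss} in each of its forms, its case of equality, and the theorem of Lovász et al.\ on which the original proof rests. We have not reproved the generation theorems of~\cite{adlmss}. They are no longer needed for these results, but they have algorithmic consequences of their own.

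Árnadóttir et al.\ conjecture that in a flow-critical tame canvas, the sum of the degrees greater than four is bounded in terms of $\deg(z)$. In our proof, knowing the case $\deg(z)=\deg(x)+2$ supplied the cut bounds that the induction needed. It would be interesting to know whether this persists for larger values of $\deg(z)-\deg(x)$.

\end{document}
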